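\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\sw}{\mathsf w}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ss}{\mathrm{SS}}
\newcommand{\Image}{\operatorname{Im}}

\title{The extended KKP conjecture for hybrid Landau--Ginzburg models}
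\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Lee extended the conjecture of Katzarkov--Kontsevich--Pantev on Landau--Ginzburg (LG) Hodge numbers to hybrid LG models $h:Y\to\C^N$, and proved it under Hodge--Tate hypotheses on $Y$ and on its strata. We settle both parts of this conjecture. The second part always holds: the two limiting mixed Hodge structures that it compares differ by an explicit Gamma factor. The first part holds if and only if the classes on $Y$ that vanish on a general fiber form a Hodge--Tate structure, and this can fail in every rank. The proofs give hard Lefschetz and decomposition theorems for the cubical diagram of a hybrid LG model. We also show that Lee's bound on the multiplicativity of the perverse filtration is optimal, and that, for ample boundary components, functoriality in cohomological mirror symmetry is automatic.
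\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: the extended KKP conjecture}
Let $X$ be a Fano manifold with an anti-canonical divisor $D=D_1+\dots+D_N$. To explain the mirror P=W conjecture \cite{HKP} for $X\setminus D$, Lee \cite{Lee} proposed a mirror with one potential for each $D_i$, called a hybrid LG model. We work with the following objects.

\begin{defin}\label{def:tame}
Let $Z$ be a smooth complex projective variety of dimension $n$. Let $f_1,\dots,f_N:Z\to\bbP^1$ be morphisms such that $D_Z=\sum_i f_i^*(\infty)$ is a reduced simple normal crossing divisor. Put $Y=Z\setminus D_Z$ and $h_i=f_i|_Y$. We call $h=(h_1,\dots,h_N):Y\to\C^N$ a \textbf{tame hybrid potential}.
\end{defin}

Every hybrid LG model of Fano type is of this form \cite[Definitions 4.11, 4.12, Example 4.15]{Lee}. We will not need the other conditions imposed there, such as the Calabi--Yau property or the local trivializations.

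Write $[N]=\{1,\dots,N\}$. For $b\in\C^N$ with all $|b_i|$ large and $I\subset[N]$, put
\[
Y_I=\{h_i=b_i\text{ for } i\in I\},\qquad Y(I)=\bigcup_{j\notin I}Y_{I\cup j},\qquad Y\{l\}=\bigcup_{|I|=l}Y_I .
\]
A \emph{family} $\cF$ is a non-empty collection of non-empty subsets of $[N]$ that is closed under supersets. We put $Y_\cF=\bigcup_{I\in\cF}Y_I$. As the $b_i$ tend to infinity, $H^k(Y,Y_\cF)$ has a limiting mixed Hodge structure. It defines two sets of LG Hodge numbers,
\begin{equation}\label{eq:numbers}
f^{p,q}(Y,\cF)=\dim\Gr_F^pH^{p+q}(Y,Y_\cF)_{\lim},\qquad
h^{p,q}(Y,\cF)=\dim\Gr^W_{2p}H^{p+q}(Y,Y_\cF)_{\lim}.
\end{equation}
Lee considers the subvarieties $\bigcup_{i\in I}Y_i$, $Y_I$ and $Y\{N+1-l\}$, and labels them by $\{h_i\}_I$, $h_I$ and $h_{(l)}$. The ordinary potential $\sw=\sum h_i$, with general fiber $Y_{sm}$, has numbers $f^{p,q}(Y,\sw)$ and $h^{p,q}(Y,\sw)$ obtained in the same way from $H^k(Y,Y_{sm})_{\lim}$. We recall in Section \ref{sec:lim} why \eqref{eq:numbers} agrees with the definition by adapted logarithmic forms. The equality $f^{p,q}(Y,\sw)=h^{p,q}(Y,\sw)$ was conjectured by Katzarkov--Kontsevich--Pantev \cite{KKP17}.

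\begin{conj}[Extended KKP conjecture, {\cite[Conjecture 4.23]{Lee}}]\label{conj}
Let $(Y,h)$ be a hybrid LG model of Fano type. For all $p,q\geq0$:
\begin{enumerate}
\item $f^{p,q}=h^{p,q}$ for each of $\{h_i\}_I$, $h_I$ and $h_{(l)}$;
\item $f^{p,q}(Y,\sw)=f^{p,q}(Y,h_{(N)})$.
\end{enumerate}
\end{conj}

For one potential, the KKP equality holds exactly when the limit is Hodge--Tate; see Shamoto \cite{Sha}, Sabbah \cite{Sab18} and, in general, Qin--Zhang \cite{QZ}. If this potential is proper with reduced poles, it suffices that $H^*(Y)$ be Hodge--Tate, by work of Harder and Shamoto (see \cite{HKP} and \cite[Theorem 4.10]{Lee}). For several potentials, the best results known to us are \cite[Theorems 4.24, 4.28]{Lee}. They give (1) when Deligne's mixed Hodge structures on $H^*(Y)$ and on the $H^*(Y_I)$ are Hodge--Tate, and (2) when moreover the one on $H^*(Y,Y_{sm})$ is. These hypotheses already fail for the product of two mirrors of $(\bbP^2,\text{smooth cubic})$, where $Y_1$ has an elliptic curve as a factor. This leaves two questions.

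\begin{Question}\label{qA}
How are the limiting mixed Hodge structures of $h$ and of $\sw$ related in general?
\end{Question}
\begin{Question}\label{qB}
Exactly when does the first part of Conjecture \ref{conj} hold? Can this be read off from $H^*(Y)$?
\end{Question}

\subsection{Hodge theory of hybrid LG models}
From now on $(Y,h)$ is any tame hybrid potential. Let $T_i$ be parallel transport along the loop on which $1/b_i$ turns once counterclockwise. It is unipotent, and we put $\lambda_i=\log T_i$ and $\nu_i=\lambda_i/2\pi\sqrt{-1}$. Our first theorem answers Question \ref{qA}.

\begin{thm}\label{thm:A}
For every $k$ there is an isomorphism of $\Q$-vector spaces
\[
\gamma:H^k(Y,Y\{1\})_{\lim}\longrightarrow H^k(Y,Y_{sm})_{\lim}
\]
that carries $T_1\cdots T_N$ to the monodromy of $\sw$ at infinity and satisfies
\[
\gamma(W_\bullet)=W_\bullet,\qquad \gamma(\beta F^\bullet)=F^\bullet,\qquad\text{where}\quad
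\beta=\frac{\Gamma(1+\nu_1)\cdots\Gamma(1+\nu_N)}{\Gamma(1+\nu_1+\dots+\nu_N)}.
\]
In particular $\Gr^W\gamma$ is an isomorphism of Hodge structures, and the second part of Conjecture \ref{conj} is true.
\end{thm}

The next theorem answers Question \ref{qB}. We write $P_\bullet$ for the perverse Leray filtration of $h$, normalized as in \cite{Lee}, so that $P_{k-1}H^k(Y)=0$ and $P_{k+N}H^k(Y)=H^k(Y)$.

\begin{thm}\label{thm:B}
For any family $\cF$, we have $f^{p,q}(Y,\cF)=h^{p,q}(Y,\cF)$ for all $p,q\geq0$ if and only if
\[
\ker\bigl(H^*(Y)\to H^*(Y_\cF)\bigr),
\]
with Deligne's mixed Hodge structure, is Hodge--Tate. Consequently:
\begin{enumerate}
\item the first part of Conjecture \ref{conj} holds if and only if the kernel of restriction from $Y$ to a general fiber of $h$ is Hodge--Tate. In particular it holds whenever $H^*(Y)$ is Hodge--Tate;
\item the KKP equality holds for $(Y,\sw)$ if and only if $P_kH^k(Y)$ is Hodge--Tate for all $k$.
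\end{enumerate}
\end{thm}

The proof rests on a structure theorem for the cubical diagram of \cite[Theorems 3.6, 4.21]{Lee}. This diagram consists of the mixed Hodge structures and connecting homomorphisms
\[
V^a_I=H^{n+a-|I|}(Y_I,Y(I))_{\lim},\qquad \rho_i:V^a_{I\cup i}\to V^a_I\quad(i\notin I),
\]
with signs chosen so that the squares commute. Put $\lambda_J=\prod_{j\in J}\lambda_j$.

\begin{thm}\label{thm:C}\leavevmode
\begin{enumerate}
\item For all positive integers $m_1,\dots,m_N$, the weight filtration of $V_I^a$ is the monodromy filtration of $\sum m_i\lambda_i$ centered at $n+a-|I|$.
\item For $E\subset[N]$, let $K^a_E\subset V^a_E$ be the common kernel of the $\rho_i$ with $i\in E$. There are isomorphisms of mixed Hodge structures
\begin{equation}\label{eq:dec}
V^a_I\cong\bigoplus_{E\subset I}\lambda_{I\setminus E}K^a_E,
\end{equation}
commuting with the $\lambda_j$. Under them, $\rho_i$ is zero on the summands with $i\in E$ and is the inclusion on the others.
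\end{enumerate}
\end{thm}

Lee also proved \cite[Theorem 4.30]{Lee} that
\begin{equation}\label{eq:mult}
P_{k_1+a_1}H^{k_1}(Y)\cup P_{k_2+a_2}H^{k_2}(Y)\subset P_{k_1+k_2+\min(a_1,a_2)}H^{k_1+k_2}(Y)\qquad(0\le a_1,a_2\le N).
\end{equation}
Full multiplicativity would replace $\min(a_1,a_2)$ by $a_1+a_2-N$. It is known to fail for general proper maps \cite[Example 1.5]{Zha}. The conditions defining hybrid LG models do not restore it.

\begin{thm}\label{thm:D}
For every $N\geq1$ there are hybrid LG models of Fano type and rank $N$, in the sense of \cite{Lee}, of each of the following kinds:
\begin{enumerate}
\item for every family $\cF$, the numbers $f^{p,q}(Y,\cF)$ and $h^{p,q}(Y,\cF)$ differ for some $p,q$;
\item $H^*(Y)$ is Hodge--Tate, and for no pair $(a_1,a_2)$ can $\min(a_1,a_2)$ be lowered in \eqref{eq:mult}.
\end{enumerate}
\end{thm}

\subsection{Extended Fano/LG correspondence}
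Lee derives the mirror P=W conjecture from a conjectural isomorphism of cubical diagrams \cite[Conjecture 5.13, Corollary 5.14]{Lee}. When the $D_i$ are ample, Theorem \ref{thm:C} shows that it is enough to match the vertices of the two diagrams, one at a time. See Theorem \ref{thm:E}. We do not prove that any given pair is a mirror pair.

\subsection{Outline}
Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:inf} we rescale $\C^N$ and degenerate $Rh_*\Q_Y$ to an object built from constant sheaves on coordinate subspaces. A singular support estimate shows that this object computes all the limits above. Theorems \ref{thm:A}--\ref{thm:D} are proved in Section \ref{sec:hodge}, and Section \ref{sec:mirror} treats mirror symmetry.

Several ideas come from earlier work. The degeneration is a form of Verdier specialization, close to the conification of Ito--Takeuchi \cite{IT}; Saito uses specialization for the local Thom--Sebastiani theorem \cite{Sai26}. For potentials in separate variables, Thom--Sebastiani formulas at infinity are in \cite{NS,CY}. For one tame function, the analogue of Theorem \ref{thm:C}(1) is due to Sabbah; see \cite{DS}. The summands in \eqref{eq:dec} are modeled on the complexes of \cite{CKS,KK}, and $\beta$ is in keeping with the Gamma classes of \cite{KKP08,Iri}. That some hypothesis is needed for the KKP equality in rank one can already be seen from \cite{Har,QZ}.

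\section{Preliminaries}\label{sec:prelim}
Cohomology has rational coefficients and functors on sheaves are derived. For a complex $G$ and a locally closed set $L$, we write $G_L$ for the restriction to $L$ extended by zero.

\subsection{Limiting mixed Hodge structures}\label{sec:lim}
Let $B=\{b\in\C^N:|b_i|>R\text{ for all }i\}$. It is a product of punctured disks with coordinates $1/b_i$. An admissible variation of mixed Hodge structure on $B$ with unipotent monodromy has a limiting mixed Hodge structure \cite{Kas}. Its underlying space consists of the flat sections over $(R,\infty)^N$, and its weight filtration is the relative monodromy filtration. Passing to the limit is exact, and the $\lambda_i$ have type $(-1,-1)$. The limit may be computed along any curve $b_i=s^{-m_i}$, $s\to0$, with $m_i\in\Z_{>0}$.

In \cite{Lee}, $f^{p,q}$ is defined as the dimension of $H^q$ of a sheaf of adapted logarithmic $p$-forms on $Z$. It is shown in \cite[Section 4.2]{Lee} that the adapted de Rham complex computes the limiting mixed Hodge structure with its Hodge filtration, and that its Hodge-to-de Rham spectral sequence degenerates at $E_1$. This gives \eqref{eq:numbers}. For a single function with unipotent monodromy at infinity, such as $\sw$, the same identification is in \cite{Sha} for reduced poles, and follows in general from \cite[Corollary 1.4.5]{ESY} and \cite[Theorem 1.1.1]{QZ}.

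A mixed Hodge structure is Hodge--Tate if all its Hodge types are of the form $(p,p)$. This property is preserved by subquotients, extensions and Tate twists. Part (1) below is an observation of Hertling; see \cite{Sab18}.

\begin{lem}\label{lem:HT}
Let $H$ be a mixed Hodge structure.
\begin{enumerate}
\item $H$ is Hodge--Tate if and only if $\dim\Gr_F^pH=\dim\Gr^W_{2p}H$ whenever $\Gr^p_FH\neq0$.
\item Let $\lambda_1,\dots,\lambda_N:H\to H(-1)$ be commuting morphisms. If $H/\sum\lambda_iH$ is Hodge--Tate, then so is $H$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Necessity is clear. Conversely, the equalities account for all of $\dim H$, so no other weights occur. If $e^{p,q}$ are the mixed Hodge numbers, then $\sum p^2e^{p,q}=\sum(\frac{p+q}2)^2e^{p,q}$. Since $e^{p,q}=e^{q,p}$, this says that $\sum(p-q)^2e^{p,q}=0$.

(2) Let $\mathfrak m=(\lambda_1,\dots,\lambda_N)$, which acts nilpotently. Each $\mathfrak m^jH/\mathfrak m^{j+1}H$ is a quotient of a sum of copies of $(H/\mathfrak mH)(j)$.
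\end{proof}

\subsection{The perverse filtration}
We use Saito's mixed Hodge modules \cite{Sai88,Sai90}, which recover Deligne's mixed Hodge structures \cite{Sai00}. Since $h$ is projective,
\begin{equation}\label{eq:DT}
h_*\Q_Y[n]\cong\bigoplus_aM^a[-a],
\end{equation}
where $M^a$ is a polarizable, hence semisimple and self-dual, Hodge module of weight $n+a$ on $\C^N$. We call a direct summand of some $M^a$ a \emph{constituent}. In terms of \eqref{eq:DT},
\begin{equation}\label{eq:P}
P_{k+r}H^k(Y)=\bigoplus_{j\le r}H^{-j}(\C^N,M^{k+j-n}).
\end{equation}

\subsection{Singular support}
We identify $\xi\in\C^N$ with the real covector $\operatorname{Re}\sum\xi_i\,du_i$. Let $\cP$ be a real manifold. We write points of $T^*(\C^N\times\cP)$ as $(u,x;\xi,\eta)$, and $\pr$ for the projection to $\cP$. Besides the standard estimates for proper direct images and for pullbacks by submersions, we use the following facts from \cite{KS}.
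\begin{enumerate}
\item[(S1)] (Proposition 5.4.13.) Let $\iota$ be a closed embedding of oriented manifolds that is non-characteristic for $G$. Then every covector in $\Ss(\iota^*G)$ is the restriction of one in $\Ss(G)$, and $\iota^*G\cong\iota^!G$ up to shift.
\item[(S2)] (Theorem 6.3.1, Corollary 6.4.4.) Let $G'$ be obtained from $G$ by restriction over a submanifold of $\cP$, or by direct image from $\C^N\times\{s>0\}$, where $s$ is a coordinate on $\cP$. For each point of $\Ss(G')$, the triple $(u,x,\xi)$ is a limit of such triples for points of $\Ss(G)$.
\item[(S3)] (Proposition 5.4.17.) Let $G$ be a complex on $A\times\cP$, and let $\varphi\geq0$ be a proper smooth function on the manifold $A$. Suppose that $\Ss(G)$ contains no point $(u,x;\pm d\varphi,\eta)$ with $\varphi(u)\geq r$. Then $\pr_*G\cong\pr_*(G_{\{\varphi\le r\}})$, and every $(x;\eta)\in\Ss(\pr_*G)$ comes from a point $(u,x;0,\eta)\in\Ss(G)$.
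\item[(S4)] (Propositions 5.4.5, 8.4.1.) If $\Ss(G)$ lies in the zero section, the cohomology sheaves of $G$ are locally constant. If $G$ lives on $\C^N$ and all $u_i\xi_i$ vanish on $\Ss(G)$, they are locally constant on the orbits of $\T=(\C^*)^N$.
\end{enumerate}

\section{Hybrid Landau--Ginzburg models at infinity}\label{sec:inf}

\subsection{Two consequences of tameness}
\begin{lem}\label{lem:est}
There is a constant $C$ such that, for every constituent $M$,
\[
\sum_i|z_i\zeta_i|\le C\|\zeta\|\qquad\text{for all }(z;\zeta)\in\Ss(M).
\]
\end{lem}
\begin{proof}
Since $h$ is proper, every point of $\Ss(h_*\Q_Y)$ has the form $(h(y);\zeta)$ with $\sum\zeta_j\,dh_j(y)=0$. As $Z$ is compact, it suffices to prove the estimate for $y$ near a given point $x\in Z$. Let $I=\{i:f_i(x)=\infty\}$. For $i\notin I$ the function $h_i$ is bounded near $x$, so $|h_i\zeta_i|$ is bounded by a multiple of $\|\zeta\|$.

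Absorbing units, we can choose coordinates at $x$ in which the $1/f_i$ with $i\in I$ are products of disjoint sets of coordinates. Fix $i\in I$, let $x_1$ be a coordinate dividing $1/f_i$, and put $v=-x_1\partial/\partial x_1$. Then $v(h_i)=h_i$, and $v(h_j)=0$ for $j\in I\setminus i$. For $j\notin I$ the function $v(h_j)$ is bounded. The relation $\sum\zeta_jv(h_j)=0$ now bounds $|h_i\zeta_i|$ by a multiple of $\|\zeta\|$.
\end{proof}

\begin{lem}\label{lem:uni}
For general values of the $b_j$ with $j\neq i$, the monodromy $T_i$ on $H^*(Y_I)$ is unipotent.
\end{lem}
\begin{proof}
We may assume $i\in I$. By Bertini's theorem, $Z'=\bigcap_{j\in I\setminus i}f_j^{-1}(b_j)$ is smooth and transverse to the strata of $D_Z$. Near a point of $Z'\cap f_i^{-1}(\infty)$ we have $Y\cap Z'=\{x_1\cdots x_e\ne0\}$ and $1/f_i=x_1\cdots x_d$ with $1\le d\le e$. Rotating $x_1$ shows that the monodromy is trivial on the cohomology of the local Milnor fiber. It is therefore trivial on the cohomology sheaves of the nearby cycles of the direct image of $\Q_{Y\cap Z'}$ to $Z'$. Hence it is unipotent on their hypercohomology $H^*(Y_I)$.
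\end{proof}

\subsection{Affine slices}
In $\C^N$, with coordinates $u_i$, put
\[
A_I=\{u_i=1\text{ for }i\in I\},\qquad A_\Sigma=\Bigl\{\sum u_i=1\Bigr\},\qquad A_I^\circ=A_I\setminus\bigcup_{j\notin I}A_{I\cup j}.
\]
Below, $A$ denotes one of the affine spaces $A_I$ or $A_\Sigma$, including $A_\emptyset=\C^N$. The letter $L$ denotes $A_\Sigma$, its complement, or a locally closed union of sets $A_I^\circ$. Each $\Q_L$ is obtained from the $\Q_A$ by finitely many cones. We also write $L$ for $L\times\cP$.

There is a constant $\kappa$, depending only on $N$, such that
\begin{equation}\label{eq:kappa}
\|\xi\|\le\kappa\Bigl(\|\xi|_A\|+\sum|u_i\xi_i|\Bigr)\qquad\text{for all }u\in A,\ \xi\in\C^N.
\end{equation}
For $A_I$ this holds because $\xi_i=u_i\xi_i$ for $i\in I$. On $A_\Sigma$ some $|u_i|$ is at least $1/N$, and $|\xi_j-\xi_i|\le\sqrt2\,\|\xi|_A\|$ for all $j$. Put $\epsilon=1/2\kappa$. We call a complex $G$ on $\C^N\times\cP$ \emph{controlled} if $\sum|u_i\xi_i|\le\epsilon\|\xi\|$ on $\Ss(G)$.

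\begin{lem}\label{lem:slice}
Let $G$ be controlled.
\begin{enumerate}
\item $A\times\cP$ is non-characteristic for $G$.
\item The formation of $\pr_*(G_L)$ commutes with restriction to submanifolds of $\cP$.
\item If $\xi=0$ implies $\eta=0$ on $\Ss(G)$, then $\pr_*(G_L)$ has locally constant cohomology sheaves.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:kappa}, the points of $\Ss(G)$ over $A$ satisfy
\begin{equation}\label{eq:nc}
\|\xi\|\le2\kappa\|\xi|_A\|.
\end{equation}
This proves (1). For the rest we may take $L=A$. Fix $p\in A$, and put $\varphi=\frac12\|u-p\|^2$ and $r_0=2\kappa(\epsilon+\|p\|)$. If a point of $\Ss(G)$ over $A$ has $\xi|_A=\pm d\varphi$, then
\[
\|u-p\|^2\le\Bigl|\sum\xi_i(u_i-p_i)\Bigr|\le(\epsilon+\|p\|)\|\xi\|\le r_0\|u-p\|,
\]
so $\|u-p\|\le r_0$. By (S1) and (S3), the complex $\pr_*(G_A)$ is unchanged if we replace $A$ by a closed ball in $A$ that does not depend on $G$. By (S2), the restriction of $G$ over a submanifold is again controlled. So (2) follows from proper base change. Part (3) follows from \eqref{eq:nc}, (S3) and (S4).
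\end{proof}

Let $\alpha:\C^N\times\T\to\C^N$ be the action $\alpha(u,b)=(b_iu_i)$. For a mixed Hodge module $M$ on $\C^N$, define a complex of mixed Hodge modules on $\T$ by
\[
\cH_L(M)=\pr_*\bigl((\alpha^*M)_L\bigr).
\]
Let $M$ be a constituent. A covector $(z;\zeta)$ pulls back under $\alpha$ to $\xi_i=b_i\zeta_i$, $\eta_i=u_i\zeta_i$. So on $\Ss(\alpha^*M)$, the equation $\xi=0$ implies $\eta=0$, and Lemma \ref{lem:est} gives
\begin{equation}\label{eq:scaled}
\sum|u_i\xi_i|\le C\max_i|b_i|^{-1}\,\|\xi\|.
\end{equation}
Fix $R>C/\epsilon$. By Lemma \ref{lem:slice}, the cohomology sheaves $\cH^k_L(M)$ are local systems on $B$, hence admissible variations of mixed Hodge structure. Their fibers are $H^k(\C^N,M_{bL})$. Summing over \eqref{eq:DT}, we obtain all the variations of the introduction. For $L=\C^N\setminus A_\Sigma$ and $b_1=\dots=b_N$ we obtain $H^*(Y,Y_{sm})$.

The same argument applies with $C=0$. So if all $u_i\xi_i$ vanish on $\Ss(S)$, then the $\cH_L^k(S)$ are local systems on all of $\T$. In particular the $T_i$ act on their fibers $H^k(\C^N,S_L)$ at $(1,\dots,1)$.

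\subsection{Specialization}
For $m\in\Z_{>0}^N$, let $\mu:\C^N\times\C^*\to\C^N$ be the smooth map $\mu(u,s)=(s^{-m_i}u_i)$. Put
\[
\Sp_m(M)=\psi_s(\mu^*M),
\]
where $\psi_s$ is the unshifted nearby cycle functor at $s=0$. This is an exact functor on mixed Hodge modules on $\C^N$, and on perverse sheaves it commutes with duality. If $M$ is pure of weight $w$, the weight filtration of $\Sp_m(M)$ is the monodromy filtration centered at $w$ \cite{Sai88}.

For $J\subset[N]$, let $\C^J=\{u_i=0\text{ for }i\notin J\}$ and $\delta_J=\Q_{\C^J}[|J|]$. Let $\cN$ be the category of mixed Hodge modules on $\C^N$ whose underlying perverse sheaves have all composition factors among the $\delta_J$.

\begin{prop}\label{prop:sp}
Let $M$ be a constituent and $S=\Sp_m(M)$. Then $S\in\cN$, the variations $\cH^k_L(M)$ have unipotent monodromy, and there are isomorphisms of mixed Hodge structures
\[
\cH^k_L(M)_{\lim}\cong H^k(\C^N,S_L).
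\]
They commute with the $T_i$ and with the long exact sequences in $L$. The monodromy of $\psi_s$ acts on both sides as $\prod T_i^{m_i}$.
\end{prop}
\begin{proof}
We first work with sheaves. Let
\[
\cP=\{(t,s)\in\T\times\R:R|s|^{m_i}<|t_i|\text{ for all }i\},\qquad\cP_+=\cP\cap\{s>0\}.
\]
Write $e$ for the inclusion $\cP_+\subset\cP$ and for its products with other spaces. Define $b:\cP_+\to B$ by $b_i=t_is^{-m_i}$. Let $G_+$ be the pullback of $\alpha^*M$ to $\C^N\times\cP_+$, and put $G=e_*G_+$. Nearby cycles can be computed along the positive real axis, so $G|_{s=0}=\alpha^*S$.

By \eqref{eq:scaled} and (S2), on $\Ss(G)$ we have
\[
\sum|u_i\xi_i|\le C\max_i\bigl(|s|^{m_i}/|t_i|\bigr)\,\|\xi\|.
\]
So $G$ is controlled. Restricting to $t=(1,\dots,1)$, $s=0$ and using (S2) again, we see that all $u_i\xi_i$ vanish on $\Ss(S)$.

Let $\iota$ be the inclusion of $A\times\cP$. By Lemma \ref{lem:slice}(1) and (S1), $\iota^*G$ is a shift of $\iota^!e_*G_+=e_*\iota^!G_+$. Hence $\iota^*G\to e_*e^*\iota^*G$ is an isomorphism. Taking cones, we find that $G_L\to e_*((G_+)_L)$ is an isomorphism for every $L$. Together with Lemma \ref{lem:slice}(2), this gives
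\begin{equation}\label{eq:compare}
\cH_L(S)\cong(\pr_*G_L)|_{s=0}\cong\bigl(e_*b^*\cH_L(M)\bigr)|_{s=0}.
\end{equation}
Thus $\cH^k_L(S)$ on $\T$ and $\cH_L^k(M)$ on $B$ are the same representation of $\Z^N$. These identifications are natural in $\Q_L$.

By (S4), the cohomology sheaves of $S$ are locally constant on torus orbits. Hence $S$ is conic on $tA_I\cong\C^{[N]\setminus I}$, and $H^k(tA_I,S)$ is the stalk at the point $tA_I\cap\C^I$. So $\cH^k_{A_I}(S)$ is the pullback to $\T$ of the $k$-th cohomology sheaf of $S$ on the orbit $(\C^*)^I$. By \eqref{eq:compare} and Lemma \ref{lem:uni}, this sheaf is a unipotent local system. Therefore $S$ is obtained by shifts and cones from constant sheaves on orbits, and hence from the $\delta_J$. These are simple perverse sheaves, so $S\in\cN$. The $\delta_J$ are $\T$-equivariant, so the local systems $\cH_L^k(\delta_J)$ are constant. This proves unipotence for every $L$.

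Finally, adjunction gives morphisms of complexes of mixed Hodge structures
\[
\psi_s\pr_*\bigl((\mu^*M)_L\bigr)\longrightarrow R\Gamma\bigl(\C^N,\psi_s((\mu^*M)_L)\bigr)\longleftarrow R\Gamma(\C^N,S_L),
\]
compatible with the monodromy in $s$. On the underlying complexes they are the base change map and the map induced by $G_L\to e_*((G_+)_L)$, at $t=(1,\dots,1)$, $s=0$. We have shown that both are isomorphisms. The left side computes the limit of $\cH_L(M)$ along the curve $b_i=s^{-m_i}$.
\end{proof}

For $S\in\cN$, put
\[
V_I(S)=H^{-|I|}(\C^N,S_{A_I^\circ}),\qquad V_\Sigma(S)=H^0(\C^N,S_{\C^N\setminus A_\Sigma}).
\]
Let $\Theta=\bigcup_i\{\operatorname{Re}u_i\geq1/(2N)\}$. This closed set contains $A_\Sigma$ and all the hyperplanes $A_i$.

\begin{lem}\label{lem:N}
Let $S\in\cN$.
\begin{enumerate}
\item The complexes $S_{A_I^\circ}$ and $S_{\C^N\setminus A_\Sigma}$ have no hypercohomology in other degrees. So $V_I$ and $V_\Sigma$ are exact on $\cN$. Moreover $V_I(\delta_I)=\Q$, and $V_I(\delta_J)=0$ for $J\ne I$.
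\item $W_rV_I(S)=V_I(W_{r+|I|}S)$ and $W_rV_\Sigma(S)=V_\Sigma(W_rS)$.
\item The maps $V_\emptyset(S)\leftarrow H^0(\C^N,S_{\C^N\setminus\Theta})\to V_\Sigma(S)$ are bijective.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to check (1) and (3), in all degrees, for $S=\delta_J$. The set $A_I^\circ\cap\C^J$ is empty unless $I\subset J$, and it is a point if $I=J$. If $I\subsetneq J$, the hypercohomology vanishes because it has a K\"unneth factor $H^*(\C,\{1\})=0$. The intersections of $\C^J$ with $A_\Sigma$, with $\bigcup A_i$ and with $\Theta$ are all empty if $J=\emptyset$, and all non-empty and star-shaped otherwise. This proves (1) and (3).

A pure object of $\cN$ of weight $r$ has a semisimple underlying perverse sheaf. By the decomposition by strict support and the theorem of the fixed part, it equals $\bigoplus_JH_J\otimes\delta_J$, where $H_J$ is a Hodge structure of weight $r-|J|$. The functors $V_I$ and $V_\Sigma$ send it to $H_I$ and $H_\emptyset$. Now (2) follows from exactness.
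\end{proof}

\section{Hodge theory of hybrid Landau--Ginzburg models}\label{sec:hodge}

\subsection{The cubical diagram}
For a constituent $M$, we write $V_I[M]=\cH^{-|I|}_{A_I^\circ}(M)_{\lim}$. By Proposition \ref{prop:sp}, $V_I[M]\cong V_I(\Sp_mM)$ for every $m$. By \eqref{eq:DT} and Lemma \ref{lem:N}(1), $V^a_I=V_I[M^a]$.

Let $\pi_i:\C^N\to\C^{N-1}$ forget the $i$-th coordinate. For a simple constituent $M$, let $E(M)$ be the set of $i$ such that $M$ is a shifted pullback under $\pi_i$.

\begin{prop}\label{prop:key}
Let $M$ be a simple constituent, and let $i\notin I$.
\begin{enumerate}
\item If $i\in E(M)$, then $V_I[M]=0$.
\item If $i\notin E(M)$, then $\rho_i:V_{I\cup i}[M]\to V_I[M]$ is injective, with image $\lambda_iV_I[M]$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from the K\"unneth formula and $H^*(\C,\{b_i\})=0$. Assume that $i\notin E(M)$.

\emph{Injectivity.} We argue as in Beilinson's basic lemma \cite{Bei}. The complex $\pi_{i*}M$ lies in perverse degrees $\geq-1$. The adjunction map $\pi_i^*({}^{p}H^{-1}\pi_{i*}M)[1]\to M$ is injective \cite[4.2.6]{BBD}. As $M$ is simple and is not a pullback, its source is zero. Let $\bar\pi:\C^N\to(\bbP^1)^{N-1}$ be $\pi_i$ followed by the inclusion. Then $\bar M=\bar\pi_*M$ lies in perverse degrees $\geq0$.

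Let $L=A_I^\circ\cup A_{I\cup i}^\circ$. The kernel of $\rho_i$ is a quotient of $\cH_L^{-|I|-1}(M)_{\lim}$. We have $bL=\bar\pi^{-1}(\Lambda)$, where
\[
\Lambda=\prod_{j\in I}\{b_j\}\times\prod_{j\notin I\cup i}(\bbP^1\setminus\{b_j\})
\]
is an affine space. Take $b\in B$ general. By generic base change \cite{Del}, the formation of $\bar\pi_*M$ commutes with restriction to every intersection of the divisors $\{z_j=b_j\}$. Hence $\bar\pi_*(M_{bL})=\bar M_\Lambda$. Also $\bar M|_\Lambda[-|I|]$ lies in perverse degrees $\geq0$. Artin's vanishing theorem \cite[4.1]{BBD} gives
\[
H^k(\C^N,M_{bL})=H^k_c(\Lambda,\bar M)=0\qquad\text{for }k<-|I|.
\]
So $\rho_i$ is injective, for every $I$ not containing $i$.

\emph{The image.} Let $S$ be the perverse sheaf underlying $\Sp_m(M)$, for any $m$. It has no subobject $\delta_J$ with $i\in J$. Indeed, by Lemma \ref{lem:N}(1), such a subobject would give a line in $V_J(S)$ killed by $\rho_i$. Since $M$ is self-dual, so is $S$. Hence $S$ has no quotient $\delta_J$ with $i\in J$ either.

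We now use the classification of Galligo--Granger--Maisonobe \cite{GGM}, extending scalars to $\C$. As $S$ is conic in each variable, restriction to $u_i=1$ computes its nearby cycles along $u_i=0$, and $\pi_{i*}$ computes its restriction to $u_i=0$. So $V_I(S)$ is obtained by taking nearby cycles in the variables in $I$ and vanishing cycles in the others, and $\rho_i$ is the canonical map. Let $\sigma_i:V_I(S)\to V_{I\cup i}(S)$ be the variation map. Maps with different indices commute, and $\rho_i\sigma_i$ has the same image as $T_i-1$, hence as $\lambda_i$. By \cite{GGM}, $S\mapsto(V_I(S),\rho_i,\sigma_i)$ is an equivalence from perverse sheaves constructible along the orbits to commuting diagrams of this shape with all $1+\rho_i\sigma_i$ invertible.

Keep $V_I(S)$ and replace $V_{I\cup i}(S)$ by $\sigma_iV_I(S)$, for all $I$ not containing $i$. This is a subdiagram. The corresponding quotient of $S$ is killed by every $V_I$ with $i\notin I$, so its composition factors are $\delta_J$ with $i\in J$. It must therefore vanish. Thus $\sigma_i$ is surjective, and $\Image\rho_i=\Image\rho_i\sigma_i=\lambda_iV_I(S)$.
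\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Let $S=\Sp_m(M^a)$ and $w=n+a$. The $l$-th power of the logarithm of the unipotent part of the monodromy maps $\Gr^W_{w+l}S$ isomorphically to $\Gr^W_{w-l}S(-l)$. Apply the exact functor $V_I$, and use Lemma \ref{lem:N}(2) and Proposition \ref{prop:sp}.

(2) Let $M$ be a simple summand of $M^a$, and put $E=E(M)$. By Proposition \ref{prop:key}, $V_I[M]=0$ unless $I\supset E$. The $\rho_i$ commute with the $\lambda_j$, so for $I\supset E$ their composite is an isomorphism
\begin{equation}\label{eq:simple}
V_I[M]\cong\lambda_{I\setminus E}V_E[M]\subset V_E[M].
\end{equation}
Decompose $M^a$ into simple summands. By \eqref{eq:simple}, $K_E^a$ is the sum of the $V_E[M]$ over the summands with $E(M)=E$. Summing \eqref{eq:simple} gives \eqref{eq:dec} and the description of $\rho_i$.
\end{proof}

\subsection{The first part of the conjecture}
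Let $M$ be a constituent, and let $C(M)$ be the complex with $\bigoplus_{|I|=j}V_I[M]$ in degree $-j$ and differential $\sum\pm\rho_i$. For a family $\cF$, the terms with $I\notin\cF$ form a subcomplex $C_\cF(M)$.

Let $L_\cF=\bigcup_{I\notin\cF}A_I^\circ$, so that $h^{-1}(bL_\cF)=Y\setminus Y_\cF$. Filter $\C^N$ and $L_\cF$ by the open sets on which $|I|\le j$. By Lemma \ref{lem:N}(1), the resulting spectral sequences have a single row. So there are compatible isomorphisms of mixed Hodge structures
\begin{equation}\label{eq:cx}
H^*(\C^N,M)\cong H^*C(M),\qquad \cH^*_{L_\cF}(M)_{\lim}\cong H^*C_\cF(M).
\end{equation}
For $\cF=\{I:|I|>r\}$, the subcomplex is the part of $C(M)$ in degrees $\geq-r$. With \eqref{eq:P}, this recovers \cite[Proposition 3.5]{Lee}:
\begin{equation}\label{eq:flag}
P_{k+r}H^k(Y)=\ker\bigl(H^k(Y)\to H^k(Y\{r+1\})\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
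By Lemma \ref{lem:HT}(1), the equalities for $\cF$ say that $H^*(Y,Y_\cF)_{\lim}$ is Hodge--Tate. The kernel in the statement is the image of the morphism $H^*(Y,Y_\cF)_{\lim}\to H^*(Y)$. So the equalities imply that this kernel is Hodge--Tate.

Conversely, suppose that it is Hodge--Tate. Let $M$ be a simple constituent and $E=E(M)$. By \eqref{eq:DT} and \eqref{eq:cx}, the image of $H^*C_\cF(M)\to H^*C(M)$ is Hodge--Tate, and we must show that $H^*C_\cF(M)$ is. Recall that $V_I[M]=0$ unless $I\supset E$. If $E\in\cF$, then $C_\cF(M)=0$.

If $E\notin\cF$, both complexes end in degree $-|E|$ with the term $V_E[M]$. So $H^{-|E|}C_\cF(M)$ surjects onto $H^{-|E|}C(M)$, which is therefore Hodge--Tate. By Proposition \ref{prop:key}(2),
\[
H^{-|E|}C(M)=V_E[M]\Big/\sum_{i\notin E}\lambda_iV_E[M].
\]
By Lemma \ref{lem:HT}(2), $V_E[M]$ is Hodge--Tate. By \eqref{eq:simple}, so is every term of $C_\cF(M)$, and hence its cohomology.

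For (1), note that every $Y_\cF$ contains the fiber $Y_{[N]}$, which itself occurs in the conjecture. So the kernel for $Y_{[N]}$ contains all the others. Part (2) follows from the case $Y_\cF=Y\{1\}$, from \eqref{eq:flag}, and from Theorem \ref{thm:A}, whose proof below is independent of this one.
\end{proof}

\subsection{The second part of the conjecture}
\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Step 1: weights and Hodge numbers.} Lemma \ref{lem:N}(3) defines an isomorphism $\gamma:V_\emptyset(S)\to V_\Sigma(S)$ for $S\in\cN$, natural in the underlying perverse sheaf. Take $S=\Sp_{(1,\dots,1)}(M^{k-n})$. By Proposition \ref{prop:sp} and Lemma \ref{lem:N}(1),
\[
H^k(Y,Y\{1\})_{\lim}=V_\emptyset(S),\qquad H^k(Y,Y_{sm})_{\lim}=V_\Sigma(S).
\]
By naturality, $\gamma$ commutes with the monodromy of $\psi_s$. By naturality and Lemma \ref{lem:N}(2), it identifies the weight filtrations. If $\Gr_r^WS=\bigoplus H_J\otimes\delta_J$, then $\Gr^W_r\gamma$ is the identity of the Hodge structure $H_\emptyset$. This already proves the second part of Conjecture \ref{conj}. It remains to show that $\gamma(\beta F^\bullet)=F^\bullet$.

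\emph{Step 2: reduction to the torus.} We use a convolution as in \cite[Section 4]{KoS}. Let $j:\T\to\C^N$ be the inclusion and $\mathcal J=j_*\Q_\T(N)[N]\in\cN$. The residue $\mathcal J\to\delta_\emptyset$ is surjective, and $\delta_\emptyset$ is not a composition factor of its kernel. It induces a morphism
\[
\tilde S=\mathrm{add}_!(S\boxtimes\mathcal J)\longrightarrow S,
\]
where $\mathrm{add}$ is the addition of $\C^N$. This convolution sends $\delta_\emptyset$ to $\mathcal J$. It kills $\delta_J$ for $J\neq\emptyset$, because $R\Gamma_c(\C,j_*\Q_{\C^*})=0$. By induction on the weight filtration of $S$, the object $\tilde S$ is an iterated extension of objects $H\otimes\mathcal J$, and $\tilde S\to S$ induces isomorphisms on $V_\emptyset$ and $V_\Sigma$.

We may therefore assume that $S=j_*\cV[N]$, where $\cV$ is an admissible variation on $\T$ with $\Gr^W\cV$ constant. The spaces $A$ are transverse to the orbits, so
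\[
V_\emptyset(S)=H^N\Bigl(\T,\T\cap\bigcup A_i;\cV\Bigr),\qquad V_\Sigma(S)=H^N(\T,\T\cap A_\Sigma;\cV).
\]
Let $\cV_1$ be the fiber at $(1,\dots,1)$. Both groups have the Hodge numbers of $\cV_1(-N)$, by exactness and the case of constant $\cV$.

\emph{Step 3: the Hodge filtrations.} Define $T_i$ and $\nu_i$ on $\cV_1$ as in the introduction. For $v\in\cV_1\otimes\C$, viewed as a multivalued flat section, $u^\nu v=\prod u_i^{\nu_i}v$ is single-valued. These sections trivialize the canonical extension of $\cV$ to $(\bbP^1)^N$, and also to $\bbP^N$. The extended Hodge bundles are iterated extensions of trivial bundles, so they are trivial. Hence $u^\nu v$ is a section of $F^p$ whenever $v\in F^p\cV_1$. For such $v$, the logarithmic form of top degree
\[
\omega_v=u^\nu v\,\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_N}{u_N}
\]
defines classes $[\omega_v]_\emptyset\in F^{p+N}V_\emptyset(S)$ and $[\omega_v]_\Sigma\in F^{p+N}V_\Sigma(S)$. Here we use $(\bbP^1)^N$ for the first group and $\bbP^N$ for the second, so that all divisors involved have normal crossings.

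Consider the loop that runs from $1$ to a small $\varepsilon>0$ along the real axis, goes once counterclockwise around $0$, and returns to $1$. Let $c:[0,1]^N\to\T$ be the product of $N$ such loops. Its boundary lies in $\bigcup A_i$. Integration over $c$ defines a map $\int_c:V_\emptyset(S)\to\cV_1$. It commutes with the $T_i$, because integration over the translates of $c$ is a morphism of local systems.

The polynomial $g(u)=\sum u_i+\prod(1-u_i)$ is multilinear, so $1\le g\le N$ on the real cube $[0,1]^N$. Let $c'$ be the image of $c$ under $u\mapsto u/g(u)$. Its boundary lies in $A_\Sigma$. For small $\varepsilon$, the homotopy $u/g(u)^\tau$, $0\le\tau\le1$, keeps the boundary inside $\Theta$. By the definition of $\gamma$, it follows that
\begin{equation}\label{eq:cycles}
\int_{c'}\gamma(x)=\int_cx\qquad\text{for }x\in V_\emptyset(S).
\end{equation}

Suppose for a moment that the $\nu_i$ are complex numbers with positive real parts. Letting $\varepsilon\to0$ collapses $c$ onto the real cube, with the factor $\theta=\prod(e^{2\pi\sqrt{-1}\nu_i}-1)$. The map $u\mapsto u/g(u)$ sends the cube with degree one onto the simplex $\{u_i\geq0,\ \sum u_i\le1\}$, boundary to boundary. Dirichlet's integral therefore gives
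\[
\int_c\omega_v=\frac{\theta}{\nu_1\cdots\nu_N}\,v,\qquad
\int_{c'}\omega_v=\theta\,\frac{\Gamma(\nu_1)\cdots\Gamma(\nu_N)}{\Gamma(1+\sum\nu_i)}\,v=\beta\int_c\omega_v.
\]
By analytic continuation these are identities of power series at $\nu=0$. So they hold for our commuting nilpotent operators. The operators $\theta/\prod\nu_i$ and $\beta$ are invertible. By counting dimensions, $\int_c$ is bijective, and the classes of the $\omega_v$ with $v\in F^p\cV_1$ fill $F^{p+N}$ in both groups. Finally \eqref{eq:cycles} gives $[\omega_v]_\Sigma=\gamma(\beta[\omega_v]_\emptyset)$.
\end{proof}

\subsection{Examples and the perverse filtration}
\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\Delta_\infty\subset\bbP^3$ be the union of the coordinate planes. Let $\Delta_0$ be a quartic such that $\Delta_0+\Delta_\infty$ has simple normal crossings, and let $f$ be a rational function with divisor $\Delta_0-\Delta_\infty$. Blow up, one at a time, the curves in which a component of $\Delta_0$ meets a component of $\Delta_\infty$, passing to strict transforms at each step. Each step preserves simple normal crossings and the relations $\operatorname{div}f=\Delta_0-\Delta_\infty$ and $K+\Delta_\infty\sim0$.

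At the end we have a threefold $Z'$ on which $\Delta_0$ and $\Delta_\infty$ are disjoint. So $f:Z'\to\bbP^1$ is a morphism with reduced anti-canonical fiber $\Delta_\infty$. Put $Y'=Z'\setminus\Delta_\infty$, and let $\Phi$ be a general fiber. Then $Y=(Y')^N$ with $h=f\times\dots\times f$ is a hybrid LG model of Fano type, by the product construction of \cite[Section 3.1]{Lee}. The components of $\Delta_\infty$ are rational surfaces that meet along rational curves.

(1) Let $\Delta_0$ be smooth. We have blown up four curves of genus $3$, so $h^{2,1}(Z')=12$. The map $H^3(Z')\to H^3(Y')$ is injective, because the components of $\Delta_\infty$ have $H^1=0$. Its image vanishes on the K3 surface $\Phi$, so it lifts to $H^3(Y',\Phi)$. Hence $H^3(Z')^{\otimes N}\subset H^{3N}(Y)$ vanishes on $Y\{1\}$, and so on every $Y_\cF$. It contains classes of type $(2N,N)$. Now apply Theorem \ref{thm:B}.

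(2) Let $\Delta_0$ consist of four general planes. All centers are rational curves, so $Z'$ and the strata of $\Delta_\infty$ have Hodge--Tate cohomology. Hence so do $Y'$ and $Y$. Let $\Pi$ be one of the four planes, and blow up the four lines of $\Pi\cap\Delta_\infty$ first. These blow-ups do not change $\Pi$, and the later centers are disjoint from it. So $Y'$ contains $\Pi\cong\bbP^2$ in the fiber over $0$, with normal bundle $\mathcal O(-3)$ by adjunction. Its class $x\in H^2(Y')$ lifts to $H^2(Y',\Phi)$. Also $x^2\ne0$, since $\int_\Pi x^2=9$.

For $0\le a\le N$ put $x_a=x^{\otimes(N-a)}\otimes1^{\otimes a}\in H^k(Y)$, where $k=2(N-a)$. This class vanishes on $Y_1\cup\dots\cup Y_{N-a}$, which contains $Y\{a+1\}$. So $x_a\in P_{k+a}H^k(Y)$ by \eqref{eq:flag}. Now let $a=\min(a_1,a_2)$. The first $N-a$ tensor factors of $x_{a_1}\cup x_{a_2}$ are $x$ or $x^2$, and the others are $1$. So this product is non-zero on $(Y')^{N-a}\times\Phi^a\subset Y\{a\}$. By \eqref{eq:flag}, it does not lie in $P_{k_1+k_2+a-1}$.
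\end{proof}

\section{Extended Fano/LG correspondence}\label{sec:mirror}
Let $X$ be a smooth projective variety of dimension $n$, and let $D=D_1+\dots+D_N$ be a simple normal crossing divisor with every $D_i$ smooth and ample. Put $U=X\setminus D$, $D_I=\bigcap_{i\in I}D_i$, $D_\emptyset=X$, and
\[
H^a_I=\bigoplus_{p-q=a}H^{p,q}(D_I).
\]
Let $\lambda_i$ act on $H_I^a$ by $c_1(D_i)$. With the Gysin maps, these spaces form the $B$-side cubical diagram of \cite[Section 5.2]{Lee}.

\begin{thm}\label{thm:E}
Suppose that, for each $I$ and $a$ separately, $H_I^a\cong V^a_I\otimes\C$ as $\C[\lambda_1,\dots,\lambda_N]$-modules. Then these isomorphisms can be chosen to carry the Gysin maps to the maps $\rho_i$, as predicted in \cite[Conjecture 5.13]{Lee}. Moreover, for all $p,q,r$,
\[
\dim\Gr_F^q\Gr^W_{p+q+r}H^{p+q}(U)=\dim\Gr^W_{2(n-q)}\Gr^P_{n+p-q+r}H^{n+p-q}(Y).
\]
If $H^*(Y)$ is Hodge--Tate, this is the mirror P=W identity \cite[(1.2)]{Lee}.
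\end{thm}
\begin{proof}
We first show that the $B$-side diagram also has the form \eqref{eq:dec}. Let $I\neq\emptyset$, $d=n-|I|$, and let $\iota:D_I\to X$ be the inclusion. If $d<0$, then $D_I=\emptyset$ and $\lambda_IH^*(X)=0$. Suppose that $d\geq0$. By the Lefschetz hyperplane theorem, $\iota^*$ is bijective in degrees $<d$ and $\iota_!$ is bijective in degrees $>d$. By the mixed hard Lefschetz theorem \cite{Cat}, $\iota_!\iota^*=\lambda_I$ is injective in degrees $\le d$ and surjective in degrees $\geq d$. Hence
\[
H^*(D_I)=\Image\iota^*\oplus\ker\iota_!,\qquad \iota_!:\Image\iota^*\xrightarrow{\ \sim\ }\lambda_IH^*(X),\qquad\ker\iota_!\subset H^d(D_I).
\]
The Gysin maps between strata and the $\lambda_j$ preserve both summands. For degree reasons they kill the second one. So \eqref{eq:dec} holds for the $B$-side diagram, with $H^*(X)$ and the spaces $\ker\iota_!$ in place of the $K_E$, compatibly with the grading by $a$.

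A diagram of the form \eqref{eq:dec} is determined by the modules $K^a_E$. In turn, these are determined up to isomorphism by the modules at the vertices. Indeed, the vertex $I$ is the sum of $K_I^a$ and a module that depends only on the $K^a_E$ with $E\subsetneq I$, so we may use induction on $|I|$ and the Krull--Schmidt theorem. Thus the two diagrams are isomorphic.

The isomorphism preserves the monodromy filtrations of $\sum\lambda_i$. Let $|I|=r$ and $a=p-q+r$. By hard Lefschetz on $D_I$ and Theorem \ref{thm:C}(1), it identifies $H^{p,q-r}(D_I)$ with the graded piece of $V_I^a\otimes\C$ of weight
\[
(n+a-r)+(n-r)-(p+q-r)=2(n-q).
\]
Take the cohomology of the two signed complexes at this place. By Deligne's weight spectral sequence and Hodge symmetry, the $B$-side gives the left side of the identity. By \eqref{eq:cx} and \eqref{eq:P}, the $A$-side gives the right side.
\end{proof}

\begin{thebibliography}{KKP08}
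\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[Bei]{Bei} A.~Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. 1289 (1987).
\bibitem[Cat]{Cat} E.~Cattani, \emph{Mixed Lefschetz theorems and Hodge--Riemann bilinear relations}, IMRN (2008).
\bibitem[CKS]{CKS} E.~Cattani, A.~Kaplan, W.~Schmid, \emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure}, Invent. Math. 87 (1987).
\bibitem[CY]{CY} K.-C.~Chen, J.-D.~Yu, \emph{The K\"unneth formula for the twisted de Rham and Higgs cohomologies}, SIGMA 14 (2018).
\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math. 569 (1977).
\bibitem[DS]{DS} A.~Dimca, M.~Saito, \emph{Weight filtration of the limit mixed Hodge structure at infinity for tame polynomials}, arXiv:1110.4840.
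\bibitem[ESY]{ESY} H.~Esnault, C.~Sabbah, J.-D.~Yu, \emph{$E_1$-degeneration of the irregular Hodge filtration}, J. Reine Angew. Math. 729 (2017).
\bibitem[GGM]{GGM} A.~Galligo, M.~Granger, Ph.~Maisonobe, \emph{$\mathcal D$-modules et faisceaux pervers dont le support singulier est un croisement normal}, Ann. Inst. Fourier 35 (1985).
\bibitem[Har]{Har} A.~Harder, \emph{Hodge numbers of Landau--Ginzburg models}, arXiv:1708.01174.
\bibitem[HKP]{HKP} A.~Harder, L.~Katzarkov, V.~Przyjalkowski, \emph{P=W phenomena}, arXiv:1905.08706.
\bibitem[Iri]{Iri} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).
\bibitem[IT]{IT} Y.~Ito, K.~Takeuchi, \emph{On irregularities of Fourier transforms of regular holonomic D-modules}, arXiv:1801.07444.
\bibitem[Kas]{Kas} M.~Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. RIMS 22 (1986).
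\bibitem[KK]{KK} M.~Kashiwara, T.~Kawai, \emph{The Poincar\'e lemma for variations of polarized Hodge structure}, Publ. RIMS 23 (1987).
\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[KKP08]{KKP08} L.~Katzarkov, M.~Kontsevich, T.~Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78 (2008).
\bibitem[KKP17]{KKP17} L.~Katzarkov, M.~Kontsevich, T.~Pantev, \emph{Bogomolov--Tian--Todorov theorems for Landau--Ginzburg models}, J. Differential Geom. 105 (2017).
\bibitem[KoS]{KoS} M.~Kontsevich, Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
\bibitem[Lee]{Lee} S.~Lee, \emph{Mirror P=W conjecture and extended Fano/Landau--Ginzburg correspondence}, Adv. Math. (2024). Numbering follows the arXiv version.
\bibitem[NS]{NS} A.~N\'emethi, C.~Sabbah, \emph{Semicontinuity of the spectrum at infinity}, Abh. Math. Sem. Univ. Hamburg 69 (1999).
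\bibitem[QZ]{QZ} Y.~Qin, D.~Zhang, \emph{Classical and irregular Hodge numbers}, arXiv:2603.06040.
\bibitem[Sab]{Sab18} C.~Sabbah, \emph{Some properties and applications of Brieskorn lattices}, arXiv:1804.00426.
\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[Sai00]{Sai00} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000).
\bibitem[Sai26]{Sai26} M.~Saito, \emph{Thom--Sebastiani theorem for Hodge modules}, arXiv:2605.05782.
\bibitem[Sha]{Sha} Y.~Shamoto, \emph{Hodge--Tate conditions for Landau--Ginzburg models}, arXiv:1709.03244.
\bibitem[Zha]{Zha} Z.~Zhang, \emph{Multiplicativity of perverse filtration for Hilbert schemes of fibered surfaces}, arXiv:1512.04643.
\end{thebibliography}

\end{document}
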